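\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbb G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sB}{\mathsf B}
\newcommand{\one}{\mathbf 1}
\newcommand{\ot}{\otimes}
\newcommand{\vot}{\mathbin{\bar\otimes}}
\newcommand{\al}{\alpha}
\newcommand{\id}{\mathrm{id}}
\newcommand{\TLJ}{\mathrm{TLJ}}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
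\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title[Planar subalgebras and quantum symmetries of subfactors]
{Planar subalgebras of standard invariants and quantum symmetries of subfactors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tarrago and Wahl showed that the subfactor planar subalgebras of the standard invariant of a finite-dimensional inclusion $\C\subset A$ are fixed point algebras of compact quantum groups acting on $A$. We replace $\C$ by an arbitrary factor. For a finite index inclusion $N\subset M$, every planar subalgebra of the standard invariant is the fixed point algebra of a locally compact quantum group acting on the inclusion, which is first stabilized if it is of type II$_1$ and of infinite depth. In finite depth the quantum group is compact. We also obtain a Galois correspondence between the planar subalgebras and the saturated quantum subgroups of a single quantum group, and a characterization of finite depth in terms of compact quantum symmetries.
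\end{abstract}

\maketitle

\section{Introduction}

Woronowicz's Tannaka--Krein theorem \cite{Wo88} can be read as a statement of Galois theory. Any family of linear maps between finite-dimensional Hilbert spaces which forms a rigid $C^*$-tensor category is the full set of invariants of a compact quantum group. Ordinary groups account for few such families, and quantum groups supply all the missing symmetries.

There is a similar shortage of symmetries in Jones's theory of subfactors \cite{J83}. The standard invariant of a finite index inclusion $N\subset M$ is a planar algebra $\cP$ \cite{Po95,J99}. A group of automorphisms of the inclusion acts on $\cP$ \cite{L96}, and its fixed points form a planar subalgebra; see \cite{Bu10} for the case of graph planar algebras. Many planar subalgebras do not arise in this way. For the $E_6$ subfactor, not even the Temperley--Lieb--Jones subalgebra $\TLJ\subset\cP$ does.

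Banica \cite{B01,B05} associated a fixed point planar algebra $\cP(\al)$ with an action $\al$ of a compact quantum group on a finite-dimensional $C^*$-algebra $A$. It sits inside the standard invariant $\cP^{\Gamma(A)}$ of the Markov inclusion $\C\subset A$. Tarrago and Wahl \cite[Theorem A]{TW18} proved that each subfactor planar subalgebra of $\cP^{\Gamma(A)}$ comes from exactly one faithful, trace-preserving, centrally ergodic action. Their argument uses that bimodules over $\C$ are Hilbert spaces, so that Woronowicz's theorem applies. The bimodules of a general subfactor need not admit any tensor functor to Hilbert spaces. We prove that the conclusion nevertheless holds with $\C$ replaced by any factor.

Throughout, $N$ is a factor with separable predual, of any type, and $N\subset M$ is an inclusion with a fixed conditional expectation $E$ of finite scalar index. The algebra $M$ need not be a factor. Planar subalgebras are $*$-closed and contain $\TLJ$. An action $\al$ on $N\subset M$ is an action on the Jones tower which fixes the Jones projections, and $\cP(\al)$ consists of the fixed elements in the higher relative commutants.

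\begin{thmx}\label{mainA}
Let $\cP$ be the standard invariant of $N\subset M$. If $N$ is of type $\mathrm{II}_1$ and the depth is infinite, replace the inclusion by its tensor product with $B(\ell^2)$, which does not change $\cP$. Then for every planar subalgebra $\cQ\subset\cP$ there are a locally compact quantum group $\G_\cQ$ and a faithful action $\al_\cQ$ of $\G_\cQ$ on $N\subset M$ such that
\[ \cQ=\cP(\al_\cQ). \]
If $N\subset M$ has finite depth, then $\G_\cQ$ is compact and fixes a finite index subfactor of $N$ pointwise.
\end{thmx}

The inclusion is given in advance, and nothing is assumed about its automorphisms, its amenability or the integrality of its index. In the last assertion $\cQ$ may have infinite depth. For instance, every Haagerup subfactor carries a compact quantum group action which fixes nothing in its standard invariant except $\TLJ$.

The uniqueness part of \cite[Theorem A]{TW18} cannot be copied literally, since inner actions coming from $N$ are invisible on $\cP$. It survives in the following form. All the $\G_\cQ$ are quantum subgroups of $\G_\TLJ$. Call a quantum subgroup \emph{saturated} if it contains $\G_\cP$ and is stable under inner perturbation (Definition \ref{saturated}).

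\begin{thmx}\label{mainB}
The map $\cQ\mapsto\G_\cQ$ is an order-reversing bijection from the planar subalgebras of $\cP$ onto the saturated quantum subgroups of $\G_\TLJ$.
\end{thmx}

For $\C\subset A$, the quantum group $\G_\TLJ$ is the quantum automorphism group of $(A,\tr)$ and all its quantum subgroups are saturated. Theorems \ref{mainA} and \ref{mainB} therefore contain both halves of the theorem of Tarrago and Wahl (Example \ref{TW}).

Our third result shows that the last assertion of Theorem \ref{mainA} does not extend beyond finite depth.

\begin{thmx}\label{mainC}
If $N'\cap M\neq\C$, the following are equivalent.
\begin{enumerate}
\item The inclusion $N\subset M$ has finite depth.
\item Every planar subalgebra of $\cP$ equals $\cP(\al)$ for some compact quantum group action $\al$ on $N\subset M$ which fixes a finite index subfactor of $N$ pointwise.
\item The subalgebra $\TLJ$ is of this form.
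\end{enumerate}
\end{thmx}

For an irreducible subfactor one applies this to the inclusion of $N$ in the basic construction. We leave two questions about infinite depth open: whether the stabilization in type II$_1$ can be avoided, and whether compact quantum groups suffice when the fixed point algebra is allowed to have infinite index.

Let us describe the related work. Banica \cite{B09} studies fixed point planar algebras for more general finite-dimensional inclusions. Nikshych and Vainerman \cite{NV00} describe finite depth subfactors by quantum groupoids. Universal discrete quantum groups fixing a subfactor appear in \cite{BCG21}, and Taipe and Wang \cite{TaW26} encode an abstract subfactor planar algebra by a Yetter--Drinfeld algebra over $O_F^+$. These works do not address the realization of a prescribed subalgebra by an action on a prescribed subfactor.

The closest methods are those of Rollier and Vaes \cite{RV24} and of Rollier \cite{R24}. They reconstruct algebraic quantum groups from categories of bimodules over direct sums of matrix algebras, by cutting down the quantum groupoids of Hayashi \cite{H99} and De Commer--Timmermann \cite{DCT15}. Section \ref{gluing} is a variant of that idea, which we prove directly because we need an explicit basis. The main new step is to apply it to the Deligne product of the even parts of $\cP$ and of $\cQ$, acting on the bimodules of the subfactor from opposite sides. The first factor makes the quantum group act on $N$. The second extends the action to the Jones tower and determines the fixed points.

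Sections \ref{prequantum} and \ref{preplanar} fix the terminology. The quantum groups are constructed in Section \ref{gluing} and their actions in Section \ref{reconstruction}, which ends with the proof of Theorem \ref{mainA}. Theorems \ref{mainB} and \ref{mainC} are proved in Sections \ref{galois} and \ref{depth}.

\section{Preliminaries on quantum groups}\label{prequantum}

\subsection{Algebraic quantum groups and actions}
Let $\cA$ be a $*$-algebra with local units. Let $\Delta:\cA\to M(\cA\ot\cA)$ be a nondegenerate coassociative $*$-homomorphism such that $\Delta(x)(1\ot y)$ and $\Delta(x)(y\ot1)$ lie in $\cA\ot\cA$ for all $x,y\in\cA$. If there are a multiplicative counit $\varepsilon$ and a bijective antimultiplicative antipode $S$, then $\cA$ is a \emph{multiplier Hopf $*$-algebra} \cite{VD98}.

\begin{thm}[\cite{KVD97,KV03}]\label{KVD}
Suppose that a multiplier Hopf $*$-algebra $\cA$ has a nonzero positive left invariant functional. Then $\cA$ acts faithfully by bounded operators on the GNS space, and $\Delta$ extends to the generated von Neumann algebra $L^\infty(\G)$ and defines a locally compact quantum group $\G$. If $\cA$ is unital, then $\G$ is compact.
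\end{thm}

By a \emph{quantum subgroup} of such a $\G$ we mean a quotient multiplier Hopf $*$-algebra of $\cA$. For compact $\G$ this is the usual notion.

An \emph{action} of $\G$ on a von Neumann algebra $M$ is an injective normal unital $*$-homomorphism $\al:M\to L^\infty(\G)\vot M$ with $(\id\ot\al)\al=(\Delta\ot\id)\al$. Passing to the opposite comultiplication gives the right actions of \cite{TW18}. We put $M^\al=\{x:\al(x)=1\ot x\}$. The action is \emph{faithful} if the slices $(\id\ot\omega)\al(x)$, for $x\in M$ and $\omega\in M_*$, generate $L^\infty(\G)$.

\subsection{Algebraic free products}\label{freeprod}
Let $D$ be spanned by mutually orthogonal idempotents. For $n=1,2$, let $\cB_n=D\cB_nD$ be an algebra containing $D$, and write $\cB_n=D\oplus\cB_n^\circ$ as a $D$-bimodule. We will use the standard normal form: the amalgamated free product $\cB_1*_D\cB_2$ is the direct sum of $D$ and of the alternating tensor products over $D$ of $\cB_1^\circ$ and $\cB_2^\circ$.

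\section{Preliminaries on planar algebras}\label{preplanar}

\subsection{Bimodules and the standard invariant}
We refer to \cite{BDH14} for finite index bimodules and to \cite{NT13} for rigid $C^*$-tensor categories. Connes fusion is written as juxtaposition. The space of bounded right-linear maps is $\cL(V,V')$, and that of bimodule maps is $\Mor(V,V')$. Inner products are linear in the second variable.

Let $M_0=N\subset M_1=M\subset M_2\subset\cdots$ be the Jones tower, with Jones projections $e_k\in M_{k+1}$. Put $W={}_NL^2(M)_M$ and $\theta=W\overline W={}_NL^2(M)_N$. Then $M_k=\cL(W\overline WW\cdots)$ with $k$ letters, and the inclusions are $x\mapsto x\ot1$. In particular $M_{2m}=\cL(\theta^m)$.

The \emph{standard invariant} $\cP$ consists of the spaces of bimodule maps between alternating words in $W$ and $\overline W$. The expectation $E$ provides a solution of the conjugate equations for $W$, drawn as cups and caps, whose closed loops are scalars. A \emph{planar subalgebra} $\cQ$ is a family of subspaces which contains the identities, cups and caps and is closed under composition, fusion and adjoints. For a Markov trace or a minimal expectation this is the usual notion. By bending strings, $\cQ$ is determined by the algebras
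\[ \cQ_{k,+}\subset N'\cap M_k,\qquad \cQ_{k,-}\subset M'\cap M_{k+1}. \]
Closing off one string on the right or on the left shows that
\begin{equation}\label{capping}
\cQ_{k,+}=\cQ_{k+1,+}\cap M_k,\qquad \cQ_{k,-}=\cQ_{k+1,+}\cap M'.
\end{equation}

The \emph{even part} $\cC_\cQ$ is the category with objects $\theta^m$ and morphisms in $\cQ$, completed under direct sums and subobjects. It is a rigid $C^*$-tensor category with simple unit, and its objects are $N$-bimodules. We put $\cD=\cC_\cP$. The inclusion has \emph{finite depth} if $\Irr(\cD)$ is finite.

\begin{lem}\label{even}
A family of subspaces of the spaces $\Mor(\theta^m,\theta^n)$ which contains the Temperley--Lieb--Jones diagrams and is closed under composition, fusion and adjoints is the even part of a unique planar subalgebra.
\end{lem}

\begin{proof}
Pad an element of $\cP$ with one identity string on each side that is labelled by $M$. Let $\cQ$ consist of the elements whose padded version lies in the family. Adding a string to an element either leaves its padded version unchanged or fuses it with $1_\theta$. Hence $\cQ$ is a planar subalgebra. Uniqueness follows from \eqref{capping}.
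\end{proof}

For a nonzero separable right $N$-module $R$, the algebras $M_k^R=\cL(RW\overline W\cdots)$ form the Jones tower of an amplification $N^R\subset M^R$ of $N\subset M$. The map $T\mapsto1_R\ot T$ identifies the two standard invariants.

\subsection{Fixed point planar algebras}
\begin{defi}
An \emph{action on $N\subset M$} is a sequence of actions $\al$ on the algebras $M_k$, each extending the previous one, which fix all $e_k$. It is \emph{faithful} if it is faithful on $M$. We set
\[ \cP(\al)_{k,+}=N'\cap M_k^\al,\qquad \cP(\al)_{k,-}=M'\cap M_{k+1}^\al . \]
\end{defi}

Such an action is determined by its restriction to $M$. This restriction commutes with $E$, because $e_1xe_1=E(x)e_1$. The definition is that of \cite{B01,B09}. As there, the relative commutants themselves need not be globally invariant.

\section{Bigraded functors and quantum groups}\label{gluing}

Let $I$ be a finite or infinite cyclic group, written additively. Let $\cK$ be a rigid $C^*$-tensor category with simple unit $\one$. We fix a unitary tensor functor $a\mapsto H_a$ from $\cK$ to $I\times I$-graded Hilbert spaces with finite-dimensional rows and columns. Explicitly, we have the following data.
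\begin{itemize}
\item The space $H_a=\bigoplus_{i,j}H_a(i,j)$ is an algebraic direct sum, whose part with $i$ fixed, or with $j$ fixed, is finite-dimensional. For $\xi\in H_a(i,j)$ we write $s\xi=i$ and $t\xi=j$.
\item Morphisms act by degree-preserving maps, and $H_\one$ has an orthonormal basis of vectors $1_i$ of degree $(i,i)$.
\item There is a natural associative product $\xi\cdot\xi'\in H_{ab}$, with units $1_i$, which vanishes if $t\xi\ne s\xi'$ and induces unitaries $\bigoplus_jH_a(i,j)\ot H_b(j,k)\to H_{ab}(i,k)$.
\end{itemize}
The functor is faithful, by rigidity and semisimplicity. Vectors are homogeneous whenever their degrees are mentioned, and $\sB_a$ denotes a homogeneous orthonormal basis of $H_a$.

\begin{defi}\label{algebra}
Let $\cA$ be the algebra generated by elements $u(\xi,\eta)$, for $a\in\cK$ and $\xi,\eta\in H_a$, antilinear in $\xi$ and linear in $\eta$, with the following relations.
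\begin{enumerate}
\item[(R1)] $u(\xi,f\eta)=u(f^*\xi,\eta)$ for all morphisms $f$ of $\cK$.
\item[(R2)] $u(\xi,\eta)u(\xi',\eta')=u(\xi\cdot\xi',\eta\cdot\eta')$ whenever $t\xi=s\xi'$ \emph{or} $t\eta=s\eta'$.
\item[(R3)] The element $u(1_i,1_k)$ depends only on $k-i$. We denote it by $z_{k-i}$.
\end{enumerate}
A \emph{graded intertwiner} is a degree-preserving linear map $T:H_a\to H_b$ such that $u(\xi,T\eta)=u(T^*\xi,\eta)$ for all $\xi,\eta$.
\end{defi}

By (R2), the $z_g$ are mutually orthogonal idempotents and
\begin{equation}\label{support}
u(\xi,\eta)=z_{s\eta-s\xi}\,u(\xi,\eta)\,z_{t\eta-t\xi}.
\end{equation}
Fix representatives for $\Irr(\cK)$. A \emph{reduced word} is a product $u(\xi_1,\eta_1)\cdots u(\xi_n,\eta_n)$ with $n\ge1$, where $\xi_m,\eta_m\in\sB_{a_m}$, $a_m\in\Irr(\cK)\setminus\{\one\}$, and
\begin{equation}\label{jumps}
s\xi_{m+1}-t\xi_m=s\eta_{m+1}-t\eta_m\neq0\qquad(1\le m<n).
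\end{equation}

\begin{lem}\label{basis}
The $z_g$ and the reduced words form a basis of $\cA$. The graded intertwiners are exactly the morphisms of $\cK$.
\end{lem}

\begin{proof}
By (R1), every generator is a combination of generators with irreducible $a$. A product of these vanishes if the two differences in \eqref{jumps} disagree, by \eqref{support}. If both are zero, (R2) shortens the product. So the proposed basis spans $\cA$.

For independence we use the face algebra of \cite{H99,DCT15}. Let $\cB$ be the vector space spanned by sesquilinear symbols $w(\xi,\eta)$ subject to (R1). By semisimplicity,
\[ \cB=\bigoplus_{a\in\Irr(\cK)}\overline{H_a}\ot H_a. \]
The formula $w(\xi,\eta)w(\xi',\eta')=w(\xi\cdot\xi',\eta\cdot\eta')$, for all vectors, is a well-defined associative product. The summand $D$ for $a=\one$ is spanned by orthogonal idempotents indexed by $I^2$. Let $\cB^\circ$ be the sum of the other summands.

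Call $(i,k),(j,l)\in I^2$ equivalent if $k-i=l-j$. Let $\mathcal V\supset D$ be spanned by matrix units $\mathsf v_{pq}$ for equivalent $p,q$, and let $\mathcal V^\circ$ be its off-diagonal part. For $p=(i,k)$ put $\tilde p=(0,k-i)$. The elements
\[ \mathsf v_{\tilde pp}\,w(\xi,\eta)\,\mathsf v_{q\tilde q}\in\cB*_D\mathcal V,
\qquad p=(s\xi,s\eta),\quad q=(t\xi,t\eta), \]
satisfy (R1) and (R3). They satisfy (R2) because equivalent pairs with a common coordinate are equal. The resulting homomorphism $\cA\to\cB*_D\mathcal V$ sends the $z_g$ and the reduced words to distinct basis vectors for the normal form of Section \ref{freeprod}.

For the second claim we may assume that $T:H_a\to H_b$ with $a,b\in\Irr(\cK)$. If $a\ne b$, independence gives $T=0$. If $a=b\ne\one$, it gives $\bar\xi\ot T\eta=\overline{T^*\xi}\ot\eta$ for all $\xi,\eta$, so $T$ is scalar. If $a=b=\one$ and $T1_i=\lambda_i1_i$, then $\lambda_kz_{k-i}=\lambda_iz_{k-i}$, and $T$ is again scalar.
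\end{proof}

Let $r:\one\to\bar aa$ and $\bar r:\one\to a\bar a$ solve the conjugate equations. Define antilinear maps $J,J':H_a(i,j)\to H_{\bar a}(j,i)$ by
\[ \bar r1_i=\sum_{\eta\in\sB_a,\ s\eta=i}\eta\cdot J\eta,\qquad
r1_j=\sum_{\xi\in\sB_a,\ t\xi=j}J'\xi\cdot\xi . \]
The conjugate equations say that $(J\eta)$ and $(J'\xi)$ are dual bases of $H_{\bar a}$.

\begin{lem}\label{star}
The formula $u(\xi,\eta)^*=u(J'\xi,J\eta)$ defines an involution on $\cA$, independent of the choices. For vectors in $\sB_a$,
\begin{equation}\label{unitary}
\sum_{s\eta=k}u(\xi,\eta)u(\xi',\eta)^*=\delta_{\xi\xi'}z_{k-s\xi},\qquad
\sum_{t\xi=j}u(\xi,\eta)^*u(\xi,\eta')=\delta_{\eta\eta'}z_{t\eta-j}.
\end{equation}
\end{lem}

\begin{proof}
Use the star as a notation at first. By (R2) and (R1), the two sums are
\[ u(\bar r^*(\xi\cdot J'\xi'),1_k)\quad\text{and}\quad u(1_j,r^*(J\eta\cdot\eta')). \]
Duality of the bases gives \eqref{unitary}.

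By \eqref{support} and the finiteness of rows and columns, $U^a=(u(\xi,\eta))_{\xi,\eta\in\sB_a}$ is a multiplier of the algebra of finitely supported matrices over $\cA$. By \eqref{unitary} it is invertible, and $u(\xi,\eta)^*$ is the $(\eta,\xi)$-entry of its inverse. This proves independence of the choices.

Relation (R1) reads $U^bf=fU^a$. It passes to the inverses and holds for $f^*$ as well, so the star respects it. For (R2), take the nested solution of the conjugate equations for $ab$. It satisfies $J(\eta\cdot\eta')=J\eta'\cdot J\eta$, and likewise for $J'$, so the star respects (R2) with the order of the factors reversed. Finally $z_g^*=z_g$. We obtain an antilinear antihomomorphism of $\cA$. It is involutive because $(U^a)^*=(U^a)^{-1}$.
\end{proof}

\begin{prop}\label{hopf}
The algebra $\cA$ is a multiplier Hopf $*$-algebra with
\[ \Delta(u(\xi,\eta))=\sum_{\kappa\in\sB_a}u(\xi,\kappa)\ot u(\kappa,\eta),\quad
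\varepsilon(u(\xi,\eta))=\langle\xi,\eta\rangle,\quad S(u(\xi,\eta))=u(\eta,\xi)^*. \]
The functional $\varphi$ which is $1$ on each $z_g$ and $0$ on reduced words is positive and left and right invariant. Hence $\cA$ defines a locally compact quantum group, which is compact if $I$ is finite.
\end{prop}

\begin{proof}
Multiplying the sum over $\kappa$ on either side by $z_g\ot1$ or $1\ot z_g$ fixes $s\kappa$ or $t\kappa$, and so makes it finite. The formula for $\Delta$ respects (R1). It respects (R3), with $\Delta(z_g)=\sum_{g'}z_{g'}\ot z_{g-g'}$. For (R2), consider
\[ \sum_{\kappa,\kappa'}u(\xi,\kappa)u(\xi',\kappa')\ot u(\kappa,\eta)u(\kappa',\eta'). \]
If $t\xi=s\xi'$ or $t\eta=s\eta'$, the terms with $t\kappa\ne s\kappa'$ vanish. The remaining products $\kappa\cdot\kappa'$ form an orthonormal basis of $H_{ab}$, as required.

Thus $\Delta$ is a nondegenerate homomorphism with $(\id\ot\Delta)U^a=U^a_{12}U^a_{13}$. It is therefore coassociative, and it preserves the involution because $U^a$ is unitary. The formula for $\varepsilon$ respects the three relations. The map $S$ is the composition of the involution with the antilinear automorphism $u(\xi,\eta)\mapsto u(\eta,\xi)$. The counit and antipode identities hold on generators, the latter by \eqref{unitary}, and hence on $\cA$.

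By \eqref{support}, in a nonzero term of the coproduct of a reduced word, the $\kappa_m$ have the same differences \eqref{jumps} as the $\xi_m$. So both legs of that term are reduced. Together with the formula for $\Delta(z_g)$, this gives invariance.

For positivity, choose each $\sB_a$ so that the vectors $J'\xi$ are pairwise orthogonal. This does not change $\varphi$. Let $w=u(\xi,\eta)w_1$ and $w'=u(\xi',\eta')w_1'$ be reduced words. If $w$ has length one we take $w_1=z_{t\eta-t\xi}$, and similarly for $w'$. If $(s\xi,s\eta)\ne(s\xi',s\eta')$, then $w^*w'$ lies in the span of the reduced words, so $\varphi(w^*w')=0$. Otherwise we apply (R2) and split off the trivial subobject. It occurs only when the two first letters belong to the same irreducible $a$, and is then given by $r/\|r\|$. We get
\[ u(\xi,\eta)^*u(\xi',\eta')=\delta_{\xi\xi'}\delta_{\eta\eta'}\,c_\xi\,z_{t\eta-t\xi}+y,
\qquad c_\xi=\frac{\|J'\xi\|^2}{\|r\|^2}>0. \]
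Here $y$ is a combination of reduced words of length one whose arguments have degrees $(t\xi,t\xi')$ and $(t\eta,t\eta')$. Hence $w_1^*yw_1'$ lies in the span of the reduced words, and
\[ \varphi(w^*w')=\delta_{\xi\xi'}\delta_{\eta\eta'}c_\xi\,\varphi(w_1^*w_1'). \]
By induction, the basis of Lemma \ref{basis} is orthogonal for $\varphi$ and its elements have positive square norm. Now apply Theorem \ref{KVD}. If $I$ is finite, $\sum_gz_g$ is a unit.
\end{proof}

\section{The reconstruction theorem}\label{reconstruction}

Fix a planar subalgebra $\cQ\subset\cP$. Index the irreducible objects $Y_i$ of $\cD$ by a cyclic group $I$, in an arbitrary way that does not depend on $\cQ$. Put
\[ R=\bigoplus_{i\in I}Y_i,\qquad \cK_\cQ=\cD\boxtimes\cC_\cQ^{\mathrm{op}}, \]
where op reverses the tensor product. An object $a=Z\boxtimes X$ acts on $N$-bimodules by $a[V]=ZVX$, and on bimodule maps by $a[T]=1\ot T\ot1$. A morphism $f:a\to b$ gives maps $f_V:a[V]\to b[V]$. We abbreviate $Z\boxtimes\one$ to $Z$ and $\one\boxtimes X$ to $X$. Define
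\[ H_a(i,j)=\Mor(Y_i,a[Y_j]),\qquad \xi\cdot\xi'=a[\xi']\,\xi . \]
By semisimplicity and Frobenius reciprocity in $\cD$, this is a functor as in Section \ref{gluing}. We denote the resulting algebra by $\cA_\cQ$ and the quantum group by $\G_\cQ$, and we put $L=L^\infty(\G_\cQ)$.

We regard $\xi\in H_a$ as an operator $R\to a[R]$. Then $1_i$ is the projection $p_i$ onto $Y_i$, and
\[ \xi^*\xi'=\langle\xi,\xi'\rangle p_{s\xi},\qquad \sum_{\xi\in\sB_a}\xi\xi^*=1. \]
For $\zeta\in Z^\circ:=\cL(L^2(N),Z)$, let $\zeta_V=\zeta\ot1_V:V\to ZV$. For a bimodule map $T:V\to V'$ we have
\begin{equation}\label{interchange}
\zeta_{V'}T=Z[T]\,\zeta_V.
\end{equation}
We write $y$ for $1_L\ot y$ when no confusion can arise. Then \eqref{interchange} also holds for $T\in L\vot\Mor(V,V')$.

The first lemma is a Fourier expansion of the kind familiar from \cite{LR95}.

\begin{lem}\label{fourier}
For all $i,j\in I$, the map
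\[ \bigoplus_{Z\in\Irr(\cD)}\overline{H_Z(i,j)}\ot Z^\circ\longrightarrow\cL(Y_j,Y_i),
\qquad \bar\xi\ot\zeta\mapsto\xi^*\zeta_{Y_j}, \]
is a linear bijection and a weak$^*$ homeomorphism. Only finitely many summands are nonzero.
\end{lem}

\begin{proof}
Let $(r,\bar r)$ solve the conjugate equations for $Y_j$. The maps $x\mapsto(x\ot1)\bar r$ and $\zeta\mapsto(1\ot r^*)\zeta_{Y_j}$ are normal and mutually inverse between $\cL(Y_j,Y_i)$ and $(Y_i\overline{Y_j})^\circ$. Decomposing $Y_i\overline{Y_j}$ into irreducibles identifies the latter space with $\bigoplus_Z\Mor(Z,Y_i\overline{Y_j})\ot Z^\circ$. Frobenius reciprocity identifies $\Mor(Z,Y_i\overline{Y_j})$ with $\Mor(ZY_j,Y_i)$, and the composite is the stated map.
\end{proof}

For $\xi\in H_a$, define
\[ \hat\xi=\sum_{\eta\in\sB_a}u(\xi,\eta)^*\ot\eta\ \in\ L\vot\Mor(R,a[R]). \]
In particular $\hat p_i=\sum_kz_{k-i}\ot p_k$.

\begin{lem}\label{hats}
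These sums converge strongly. For homogeneous vectors and morphisms $f$ of $\cK_\cQ$,
\[ \hat\xi^*\hat\xi'=\langle\xi,\xi'\rangle\hat p_{s\xi},\qquad
\sum_{\xi\in\sB_a}\hat\xi\hat\xi^*=1,\qquad
\widehat{f\xi}=f_R\,\hat\xi,\qquad
\widehat{\xi\cdot\xi'}=a[\hat\xi']\,\hat\xi . \]
\end{lem}

\begin{proof}
Let $\xi\in\sB_a$. By \eqref{unitary}, the finite sum over $s\eta=k$ is a partial isometry with initial projection $z_{k-s\xi}\ot p_k$. The ranges for different $k$ are orthogonal. This gives convergence. The first identity follows from the first half of \eqref{unitary}. The second follows from the other half, after multiplying by $\eta^*$ on the left and $\eta'$ on the right. The third is (R1). Finally,
\[ a[\hat\xi']\,\hat\xi=\sum_{t\eta=s\eta'}\big(u(\xi,\eta)u(\xi',\eta')\big)^*\ot\eta\cdot\eta', \]
which is $\widehat{\xi\cdot\xi'}$ by (R2), whether or not $t\xi=s\xi'$.
\end{proof}

\begin{prop}\label{functor}
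There are normal linear maps
\[ \al:\cL(b[R],a[R])\to L\vot\cL(b[R],a[R]),\qquad a,b\in\cK_\cQ, \]
which preserve identities, products and adjoints and have the following properties.
\begin{enumerate}
\item We have $\al(\xi)=\hat\xi$, and all operators $\zeta_R$ and $f_R$ are fixed.
\item We have $(\id\ot\al)\al=(\Delta\ot\id)\al$.
\item We have $\al(x\ot1_X)=\al(x)\ot1_X$ for all $X\in\cC_\cQ$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: the algebra $\cL(R)$.} By Lemma \ref{fourier}, the formula
\begin{equation}\label{defalpha}
\al(\xi^*\zeta_R)=\hat\xi^*\zeta_R\qquad(\xi\in H_Z,\ \zeta\in Z^\circ),
\end{equation}
for irreducible $Z$, defines a linear map on the $*$-algebra $\sum_{i,j}p_i\cL(R)p_j$. It is normal on each corner. Decomposing $Z$ and using $\widehat{f\xi}=f_R\hat\xi$, we see that \eqref{defalpha} holds for all $Z\in\cD$.

By \eqref{interchange}, products are given by
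\[ (\xi^*\zeta_R)(\xi'^*\zeta'_R)=(\xi\cdot\xi')^*(\zeta_{Z'}\zeta')_R . \]
For adjoints, let $(r,\bar r)$ solve the conjugate equations for $Z$ and put $\bar\zeta=(\zeta^*\ot1)\bar r\in\overline Z^\circ$. Then $\zeta_R^*=r_R^*\bar\zeta_{ZR}$, and therefore
\[ \zeta_R^*\xi=r_R^*\,\overline Z[\xi]\,\bar\zeta_R
=\sum_{\xi'\in\sB_{\overline Z}}\big(r^*(\xi'\cdot\xi)\big)\,\xi'^*\bar\zeta_R . \]
This sum is finite, and $r^*(\xi'\cdot\xi)$ is a scalar multiple of $p_{s\xi'}$. By Lemma \ref{hats}, both computations remain valid with hats. So $\al$ is a $*$-homomorphism.

For finite $F\subset I$, put $p_F=\sum_{i\in F}p_i$. Then $\al$ is normal and contractive on $p_F\cL(R)p_F$, and the projections $\al(p_F)$ increase to $1$. For $x\in\cL(R)$ there is thus a unique operator $\al(x)$ whose compression by each $\al(p_F)$ is $\al(p_Fxp_F)$. This extension is bounded and its compressions are normal. It is therefore normal, and by density it is a unital $*$-homomorphism.

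\emph{Step 2: arbitrary $a$ and $b$.} Put
\[ \al(x)=\sum_{\xi\in\sB_a,\ \xi'\in\sB_b}\hat\xi\,\al(\xi^*x\xi')\,\hat\xi'^* . \]
The row $(\xi)_{\xi\in\sB_a}$ is a unitary from $\bigoplus_\xi p_{s\xi}R$ onto $a[R]$. By Lemma \ref{hats}, the row $(\hat\xi)$ has the same property with respect to the projections $\hat p_{s\xi}$. So the formula is a matrix amplification of Step 1, conjugated by unitaries. It is normal, extends Step 1, preserves identities, products and adjoints, and sends $\xi$ to $\hat\xi$. Moreover
\[ \al(f_R)\hat\xi=\widehat{f\xi}=f_R\hat\xi,\qquad
\hat\xi^*\al(\zeta_R)=\al(\xi^*\zeta_R)=\hat\xi^*\zeta_R. \]
Since $\sum\hat\xi\hat\xi^*=1$, this proves (1).

\emph{Step 3: properties (2) and (3).} By Lemma \ref{fourier}, products of the operators $\xi$, $\zeta_R$ and their adjoints span a weak$^*$ dense subspace of each $\cL(b[R],a[R])$. It suffices to check (2) and (3) on $\xi$ and $\zeta_R$. Property (2) is trivial for $\zeta_R$, and for $\xi$ it is the formula for $\Delta$.

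For (3), let $\kappa$ run through $\sB_X$. For $\xi$ we have $\xi\ot1_X=X[\xi]=\sum_\kappa(\kappa\cdot\xi)\kappa^*$. Its image is $\sum_\kappa X[\hat\xi]\hat\kappa\hat\kappa^*=\hat\xi\ot1_X$. The same computation with $Z$ in place of $X$ shows that $\al(Z[\kappa])=Z[\hat\kappa]$. Using \eqref{interchange} twice, we conclude that
\[ \al(\zeta_R\ot1_X)=\al\Big(\sum_\kappa Z[\kappa]\,\zeta_R\,\kappa^*\Big)
=\sum_\kappa Z[\hat\kappa]\,\zeta_R\,\hat\kappa^*=\zeta_R\ot1_X. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainA}]
\emph{The action.} The algebras $M^R_{2m}=\cL(R\theta^m)$ are factors, so the maps of Proposition \ref{functor} for $a=b=\one\boxtimes\theta^m$ are injective. They form a compatible sequence of actions. They fix $1_R\ot\cQ_{2m,+}$, and in particular all Jones projections. Since $M^R_{2m-1}=M^R_{2m}\cap\{e_{2m}\}'$, the odd algebras are invariant as well. We obtain an action $\al$ on $N^R\subset M^R$.

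\emph{The fixed points.} Put $X=\theta^m$ and suppose that $T\in\Mor(X,X)$ is such that $1_R\ot T$ is fixed. The map $\tilde T\xi=(1_R\ot T)\xi$ on $H_X$ preserves degrees. Applying $\al$ gives
\[ \sum_\eta u(\tilde T\xi,\eta)^*\ot\eta=\sum_\eta u(\xi,\eta)^*\ot\tilde T\eta . \]
Comparing coefficients, we find $u(\tilde T\xi,\eta)=u(\xi,\tilde T^*\eta)$. By Lemma \ref{basis}, $\tilde T$ is induced by an endomorphism of $\one\boxtimes X$ in $\cK_\cQ$, that is, by some $f\in\cQ_{2m,+}$. The ranges of the $\xi$ span $RX$, so $1_R\ot T=1_R\ot f$ and $T=f$. Thus $\cP(\al)_{2m,+}=\cQ_{2m,+}$ for all $m$, and \eqref{capping} gives $\cP(\al)=\cQ$.

\emph{Faithfulness.} Let $L_0\subset L$ be generated by the slices of $\al(M^R)$. Since the Jones projections are fixed, $L_0$ contains the slices of every $\al(M_k^R)$. For $\xi\in H_Z$, the first leg of $\hat\xi^*\zeta_R$ lies in $L_0$ for all $\zeta\in Z^\circ$. The ranges of the $\zeta_R$ are total, so $u(\xi,\eta)\in L_0$. For $\xi\in H_{\one\boxtimes\theta}$, let $\iota:\one\to\theta$ be the normalized cup. Then $\hat\xi=\al(\xi\iota_R^*)\iota_R$, so again $u(\xi,\eta)\in L_0$. By (R1) and (R2), these elements generate $\cA_\cQ$.

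\emph{The amplification.} If $N$ is of type I, then $R=L^2(N)$. If $N$ is of type II$_\infty$ or III, then $R\cong L^2(N)$ as a right module. In these cases $N^R\subset M^R$ is isomorphic to $N\subset M$.

Let $N$ be of type II$_1$. If $I$ is infinite, then $\dim R_N=\infty$, because $\dim(Y_N)\dim(\overline Y_N)\ge1$ for every nonzero $Y\in\cD$. So we obtain the stabilized inclusion. If $I$ is finite, then $1\le\dim R_N<\infty$. The copy $K\subset N^R$ of $N$ given by the left action on $R$ consists of the operators $\zeta_R$ with $Z=\one$, so it is fixed pointwise. Choose a projection $q\in K$ with $\dim(qR)_N=1$ and cut the tower by $q$. The result is an action on $N\subset M$ with the same fixed point planar algebra. It is faithful because $qM^Rq$ and $K$ generate $M^R$.

Finally, in finite depth and for any type, $I$ is finite and $R$ is a finite index bimodule. Hence $\G_\cQ$ is compact and the fixed subfactor $K\subset N^R$, or $qKq\subset qN^Rq$, has finite index.
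\end{proof}

\begin{ex}
For a subfactor with principal graph $E_6$ or $E_8$, the subalgebra $\TLJ$ has principal graph $A_{11}$ or $A_{29}$. The Jones--Wenzl projection just after the branch point splits into two minimal projections of different traces. Every automorphism of the subfactor fixes both, so $\TLJ$ is not the fixed point algebra of a group. By Theorem \ref{mainA}, it is the fixed point algebra of a compact quantum group. This action commutes with $E$, but it does not preserve the trace of $N$: the formula for $\hat p_i$ forces an invariant state to take the same value on all $qp_i$, while the $Y_i$ do not all have the same dimension.
\end{ex}

\section{Quantum subgroups vs. planar subalgebras}\label{galois}

For $\cQ\subset\cQ'$ there is a natural morphism $\cA_\cQ\to\cA_{\cQ'}$, sending each generator to the generator with the same name. It carries the formulas defining $\al_\cQ$ to those defining $\al_{\cQ'}$.

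\begin{lem}\label{quotient}
The map $\cA_\TLJ\to\cA_\cQ$ is surjective. Its kernel is generated by the relations \textup{(R1)} for the morphisms of $\cK_\cQ$ between objects of $\cK_\TLJ$.
\end{lem}

\begin{proof}
Every object of $\cK_\cQ$ admits an isometry $\iota$ into an object of $\cK_\TLJ$, and $u(\xi,\eta)=u(\iota\xi,\iota\eta)$. This gives surjectivity. Modulo the stated relations, the right-hand side is independent of $\iota$ and satisfies (R1)--(R3). This gives the inverse map.
\end{proof}

Thus $\G_\cQ$ is a quantum subgroup of $\G_\TLJ$ containing $\G_\cP$. Consider now any such quantum subgroup, that is, a factorization
\[ \cA_\TLJ\twoheadrightarrow\cA'\twoheadrightarrow\cA_\cP. \]
We keep the notation $u(\xi,\eta)$ and $z_g$ in $\cA'$, and write $\cZ=\operatorname{span}\{z_g\}$. Let $\mathbb F$ be the free group on generators $v_k$, $k\in I$, and put
\[ \cA'[v]=\cA'*_\cZ(\cZ\ot\C\mathbb F). \]
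This amounts to adjoining unitaries $v_k$ which commute with the $z_g$. The formula
\[ \gamma(u(\xi,\eta))=v_{s\eta}\,u(\xi,\eta)\,v_{t\eta}^{-1} \]
respects (R1)--(R3), by \eqref{support}. It therefore defines a homomorphism $\gamma:\cA_\TLJ\to\cA'[v]$. Substituting it in \eqref{defalpha} conjugates the action by the unitary $\sum_kv_k\ot p_k$, whose second leg lies in $N^R$. In this sense $\gamma$ is an inner perturbation.

\begin{defi}\label{saturated}
A quantum subgroup of $\G_\TLJ$, given by $\cA'$, is \emph{saturated} if it contains $\G_\cP$ and $\gamma$ vanishes on the kernel of $\cA_\TLJ\to\cA'$.
\end{defi}

\begin{proof}[Proof of Theorem \ref{mainB}]
The formula for $\gamma$ respects the relations of $\cA_\cQ$, so $\G_\cQ$ is saturated. If $\cQ\subset\cQ'$, then $\G_{\cQ'}\subset\G_\cQ$. Conversely, if $\G_{\cQ'}\subset\G_\cQ$, the morphisms of $\cC_\cQ$ give graded intertwiners over $\cA_{\cQ'}$, so $\cQ\subset\cQ'$ by Lemma \ref{basis} and \eqref{capping}. It remains to show that every saturated $\cA'$ is some $\cA_\cQ$.

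\emph{Step 1: the planar subalgebra.} Let $\cK'$ have the objects of $\cK_\TLJ$, with the graded intertwiners over $\cA'$ as morphisms. These are closed under composition, under tensor products by (R2), and under adjoints by unitarity. They include the morphisms of $\cK_\TLJ$. By Lemma \ref{basis} applied to $\cA_\cP$, they are morphisms of $\cK_\cP$. By Lemma \ref{even}, those between the objects $\one\boxtimes\theta^m$ form the even part of a planar subalgebra $\cQ$.

We claim that $\cK'$ and $\cK_\cQ$ have the same morphisms between objects of $\cK_\TLJ$. By Frobenius reciprocity, it suffices to compare the morphisms $\one\to Z\boxtimes\theta^m$ with $Z$ irreducible. For $Z=\one$ they agree by definition. For $Z\ne\one$ there are no nonzero ones, even in $\cK_\cP$. This proves the claim.

By Lemma \ref{quotient}, $\cA'$ is a quotient of $\cA_\cQ$. Passing to subobjects, the graded intertwiners over $\cA'$ between arbitrary objects of $\cK_\cQ$ are exactly the morphisms of $\cK_\cQ$.

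\emph{Step 2: words of length one.} Fix degrees $d,d'\in I^2$. We show that the elements
\begin{equation}\label{coefficients}
u(\xi,\eta)\in\cA',\qquad a\in\Irr(\cK_\cQ),\quad \xi\in\sB_a\cap H_a(d),\quad \eta\in\sB_a\cap H_a(d'),
\end{equation}
are linearly independent. Take finitely many distinct irreducibles $a$, and let $H$ be the Hilbert space completion of $\bigoplus_aH_a$. For a functional $\omega$ on $\cA'$ and degrees $c,c'$, let $\omega_{cc'}:H(c')\to H(c)$ be the operator which is block diagonal in $a$ and has entries $\omega(u(\xi,\eta))$. Let $\mathcal S$ be the span of these operators.

We have $\omega_{cc'}\omega'_{c'c''}=\omega''_{cc''}$, where
\[ \omega''(x)=(\omega\ot\omega')\big((z_g\ot1)\Delta(x)(z_{g'}\ot1)\big),\qquad (g,g')=c'-c. \]
The adjoint of $\omega_{cc'}$ comes from the functional $x\mapsto\overline{\omega(S(x)^*)}$, and $\varepsilon_{cc}$ is the projection onto $H(c)$. So $\mathcal S$ is a nondegenerate $*$-algebra, and its commutant consists of the bounded graded intertwiners. By Step 1, $\mathcal S''$ is the algebra of all operators that are block diagonal in $a$. Compressing to the finite-dimensional spaces $H(d')$ and $H(d)$ shows that every block diagonal matrix is some $\omega_{dd'}$. This is the asserted independence.

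The elements \eqref{coefficients} with $a\ne\one$ are even independent modulo $\cZ$. If both $d$ and $d'$ are diagonal, this follows from \eqref{support}, since the only $z_g$ that could occur is the element \eqref{coefficients} for $a=\one$. Otherwise, their images in $\cA_\cP$ lie in the span of the reduced words. A combination of them that lies in $\cZ$ is then zero, by Lemma \ref{basis}.

\emph{Step 3: all words.} We show that $\gamma:\cA_\cQ\to\cA'[v]$ is injective. Write $\cA'=\cZ\oplus\cA^\circ$ as a $\cZ$-bimodule. By Section \ref{freeprod}, $\cA'[v]$ is the direct sum of $\cZ\ot\C\mathbb F$ and the spaces
\[ h_0\cA^\circ h_1\cdots h_{n-1}\cA^\circ h_n\cong(\cA^\circ)^{\ot_\cZ n},
\qquad h_m\in\mathbb F,\quad h_1,\dots,h_{n-1}\ne1. \]
Let $w=u(\xi_1,\eta_1)\cdots u(\xi_n,\eta_n)$ be a reduced word of $\cA_\cQ$. Then $\gamma(w)$ has no component with more than $n$ factors $\cA^\circ$. Its component with $n$ factors is the tensor product of the classes of the $u(\xi_m,\eta_m)$ modulo $\cZ$, placed in the summand with
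\[ h_0=v_{s\eta_1},\qquad h_m=v_{t\eta_m}^{-1}v_{s\eta_{m+1}}\ne1\quad(0<m<n),\qquad h_n=v_{t\eta_n}^{-1}. \]
These group elements determine the degrees of the $\eta_m$. The supports in $\cZ$ of the tensor factors then determine the degrees of the $\xi_m$, by \eqref{support}. For fixed degrees, the tensors are independent by Step 2. Looking at the longest words in a linear relation now shows that $\gamma$ is injective.

By saturation, $\gamma$ factors through $\cA_\cQ\to\cA'$. So this quotient map is an isomorphism.
\end{proof}

\begin{ex}\label{TW}
Let $N=\C$, let $M=A$ be finite-dimensional and let $E=\tr$ be the Markov trace. Then $\cP=\cP^{\Gamma(A)}$ \cite{JP11}, the group $I$ is trivial, and Definition \ref{algebra} is Woronowicz's reconstruction. Hence $\G_\TLJ$ is the quantum automorphism group of $(A,\tr)$ (see \cite[Section 4]{TW18}), and $\G_\cP$ is trivial. The map $\gamma$ is conjugation by a single unitary, so every quantum subgroup is saturated. Theorems \ref{mainA} and \ref{mainB} give a bijection between the faithful $\tr$-preserving actions of compact quantum groups on $A$ and the planar subalgebras of $\cP^{\Gamma(A)}$. Since $\cP(\al)_{0,-}=Z(A)\cap A^\al$, the centrally ergodic actions correspond to the subfactor planar subalgebras. This is \cite[Theorem A]{TW18}.
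\end{ex}

\section{Compactness and finite depth}\label{depth}

\begin{proof}[Proof of Theorem \ref{mainC}]
Theorem \ref{mainA} gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) is trivial. Assume (3). Let $\al$ be the action of the compact quantum group $\G$, and let $K\subset N$ be a pointwise fixed subfactor of finite index. Put $B=N^\al$. As an intermediate subalgebra of $K\subset N$, it has finite index in $N$, and $B'\cap M_2$ is finite-dimensional.

Let $h$ be the Haar state and $\Omega$ its GNS vector. The map $E_\al=(h\ot\id)\al$ is a faithful normal conditional expectation onto the fixed points, on each $M_k$. We realize $L^2(N)\ot_BL^2(N)$ as the completion of the algebraic tensor product $N\ot L^2(N)$ for the form $\langle x\ot\xi,x'\ot\xi'\rangle=\langle\xi,E_\al(x^*x')\xi'\rangle$. Then $x\ot\xi\mapsto\al(x)(\Omega\ot\xi)$ is an isometry of $B$-$N$-bimodules
\begin{equation}\label{embedding}
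L^2(N)\ot_BL^2(N)\longrightarrow L^2(\G)\ot L^2(N).
\end{equation}

Let $c$ be the central support of $e_1$ in $B'\cap M_2$. Its range is the largest $B$-$N$-subbimodule of $L^2(M)$ that embeds in a multiple of $L^2(N)$. It is spanned by the ranges of the $B$-$N$-bimodule maps $T:L^2(N)\to L^2(M)$. For such a $T$, the map $x\ot\xi\mapsto xT\xi$ is bounded on $L^2(N)\ot_BL^2(N)$, by the Pimsner--Popa inequality for $B\subset N$. By \eqref{embedding}, its range lies in $cL^2(M)$. So $cL^2(M)$ is a left $N$-module, and $c\in N'\cap M_2$.

The algebra $B'\cap M_2$ is invariant under $\al$, and so is the ideal generated in it by $e_1$. Hence $\al(c)\le1\ot c$. Then $c-E_\al(c)$ is positive and is annihilated by $E_\al$, so $c$ is fixed. By (3), $c\in\C1+\C e_1$.

An element of $(N'\cap M)\setminus\C$ gives a bimodule map $L^2(N)\to L^2(M)$ whose range is not contained in $L^2(N)$. Thus $c\ne e_1$, and so $c=1$. This means that ${}_B\theta_N$ embeds in a multiple of ${}_BL^2(N)_N$. By induction, so does every ${}_B(\theta^m)_N$. Therefore each $Y_i$ receives a nonzero $K$-$N$-bimodule map from $L^2(N)$. By Frobenius reciprocity, each $Y_i$ is contained in the finite index $N$-bimodule $L^2(N)\ot_KL^2(N)$. So $I$ is finite.
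\end{proof}

\end{document}
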